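\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\pE}{\tilde{\mathbb E}}
\newcommand{\Prob}{\mathbb P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cJ}{\mathcal J}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[1]{\langle#1\rangle}
\newcommand{\sos}{\le_{\mathrm{sos}}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\polylog}{polylog}

\title{List Decodable Subspace Recovery with the Optimal Exponent}
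\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In list decodable subspace recovery, an $\alpha$ fraction of a dataset in $\R^d$ comes from a standard Gaussian on an unknown subspace and the rest is adversarial. We determine, at every accuracy, the exponent of $d$ needed to solve this problem: we give an algorithm and a statistical query lower bound whose exponents agree up to a universal constant. For $m\le\log(1/\alpha)$, recovering all but $m-1$ dimensions has exponent $\Theta(m\alpha^{-2/m})$. In particular, exact recovery is possible in time $2^{\tilde O(1/\alpha^2)}d^{O(1/\alpha^2)}$ with a list of $\lceil1/\alpha\rceil$ subspaces. The best previous algorithm had exponent $\tilde O(1/\alpha^{12})$ and a list of size exponential in $\poly(1/\alpha)$. At the other end of the range, we obtain error $O(\alpha^{-c})$ in time $\poly(d/\alpha)$ for every constant $c>0$. The algorithm tolerates adversarial additive noise, with a loss independent of the dimension.
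\end{abstract}

\tableofcontents

\section{Introduction}

Robust statistics asks what can be inferred from data when only an $\alpha$ fraction of it follows the assumed model. If $\alpha\le1/2$, the outliers can imitate the inliers with different parameters, so no single estimate can be trusted. List decodable learning \cite{BBV08,CSV17} asks instead for a short list of estimates that contains a good one.

Raghavendra and Yau \cite{RY20b}, and independently Bakshi and Kothari \cite{BK21}, gave the first list decoding algorithms for subspace recovery. We work in the model of \cite{RY20b}. Let $P$ be the projection onto an unknown $k$ dimensional subspace $U\subset\R^d$, and let $g_1,\dots,g_N$ be independent samples from $N(0,I_d)$. An adversary who sees them produces points $x_1,\dots,x_N$, subject only to the existence of a set $\cS\subseteq[N]$ of \emph{inliers} with
\begin{equation}\label{eq:model}
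|\cS|\ge\alpha N,\qquad x_i=Pg_i+\gamma_i\quad(i\in\cS),\qquad\sum_{i\in\cS}\norm{\gamma_i}^2\le\eps N .
\end{equation}
The adversary chooses the outliers, the noise $\gamma_i$, and also which samples survive. The algorithm knows $k$, $\alpha\in(0,1/2]$ and $\eps>0$. The \emph{error} of a list of rank $k$ projections $\Pi_j$ is $\min_j\norm{P-\Pi_j}_F^2$. Missing one dimension of $U$ entirely costs $2$.

Without noise, error $O(\alpha^{-2})$ was known to be achievable in polynomial time \cite{BK21}, and arbitrarily small error in time $d^{\poly(1/\alpha)}$ \cite{IK22}. We show that both bounds can be improved, and we find the whole trade-off between time and error.

\paragraph{Results.}
For an integer $m\ge1$, define
\[
t(m,\alpha)=\begin{cases}m\,\alpha^{-2/m}&\text{if }m\le\log(1/\alpha),\\[4pt]
1+\dfrac{\log(1/\alpha)}{\log\big(em/\log(1/\alpha)\big)}&\text{otherwise.}\end{cases}
\]

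\begin{theorem}\label{thm:main}
There is a universal constant $C$ with the following property. Let $m\ge1$, $t=t(m,\alpha)$ and $N\ge(d/\alpha)^{Ct}$. Given points satisfying \eqref{eq:model}, a randomized algorithm outputs at most $\lceil1/\alpha\rceil$ rank $k$ projections $\Pi_j$ such that, with probability at least $0.9$,
\[
\min_j\norm{P-\Pi_j}_F^2\le2(m-1)+\eps/\alpha^{C}.
\]
It runs in time $N^{O(1)}\cdot2^{O(t\log^4(1/\alpha))}\cdot\polylog(2+1/\eps)$, and in time $N^{O(1)}$ if $m\ge C\log(1/\alpha)$.
\end{theorem}

For noiseless data any $\eps>0$ may be used, so $m=1$ gives exact recovery in the sense of \cite{IK22}: error $2^{-b}$ at a cost polynomial in $b$. The list size is optimal when $1/\alpha$ is an integer, because the data may be split evenly among $1/\alpha$ orthogonal subspaces. The following table compares the noiseless guarantees, for any constant $c>0$ and any $\eta>0$.

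\begin{center}\small
\begin{tabular}{llll}
\hline
&error&time&list size\\\hline
\cite{RY20b}&$O(k\eta/\alpha^5)$&$d^{O(1/\eta^4)}$&$O(1/\alpha)$\\
\cite{BK21}&$O(\alpha^{-2})$&$\poly(d/\alpha)$&$O(1/\alpha)$\\
\cite{IK22}&$\eta$&$N^{\tilde O(1/\alpha^{12})}\polylog(1/\eta)$&$\alpha^{-\poly(1/\alpha)}$\\\hline
Theorem~\ref{thm:main}&$O(\alpha^{-c})$&$\poly(d/\alpha)$&$\lceil1/\alpha\rceil$\\
Theorem~\ref{thm:main}&$O(\log(1/\alpha))$&$(d/\alpha)^{O(\log(1/\alpha))}$&$\lceil1/\alpha\rceil$\\
Theorem~\ref{thm:main}&$\eta$&$2^{\tilde O(1/\alpha^2)}d^{O(1/\alpha^2)}\polylog(1/\eta)$&$\lceil1/\alpha\rceil$\\\hline
\end{tabular}
\end{center}

Our second result is that the exponent $t(m,\alpha)$ is optimal for statistical query algorithms, for every $m$ and $\alpha$. A statistical query of tolerance $\tau$ returns the expectation of a chosen function $f:\R^d\to[-1,1]$ up to an additive error $\tau$. Simulating one takes about $\tau^{-2}$ samples.

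\begin{theorem}\label{thm:lower}
Fix $\alpha\in(0,1/2]$ and $m\ge1$. Let $d$ be sufficiently large, and let $P$ be a uniformly random projection of rank $k=d-m$. There are distributions $\mathcal D_P=\alpha N(0,P)+(1-\alpha)\mathcal O_P$ and a statistical query oracle for $\mathcal D_P$ of tolerance $d^{-t(m,\alpha)/45}$ with the following property. Any algorithm that makes at most $e^{\sqrt d}/100$ queries and outputs at most $e^{\sqrt d}$ rank $k$ projections has error greater than $2m-1$ with probability at least $0.9$.
\end{theorem}

So without noise, exponent $O(t)$ gives error $2m-2+o(1)$, while error $2m-1$ requires exponent $\Omega(t)$.

Our results have three limitations. They treat isotropic Gaussian inliers only, whereas \cite{RY20b,BK21} allow certain other distributions and \cite{IK22} also allows an arbitrary covariance. We have not optimized the power of $\alpha$ in the noise term, or the dimension-free factor in the running time. Finally, the lower bound concerns statistical queries rather than all algorithms.

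\paragraph{Techniques.}
The analysis in \cite{RY20b} compares the inliers with a candidate set that shares an $\alpha^2$ fraction of the data with them. Certifying anticoncentration at that scale takes degree at least of order $\alpha^{-4}$. We use such a comparison only for a coarse estimate, where squaring $\alpha$ costs a constant factor in the exponent (Section~\ref{sec:sos}).

For small error we use the characteristic function of the data (Section~\ref{sec:exact}). If $U$ has codimension at least $m$, the inliers force this function to be unusually large at some frequency $\xi\perp U$ with $\norm{\xi}^2=O(m\alpha^{-2/m})$. We walk towards $\xi$ using random contractions of Hermite moment tensors. Repeated rescaling turns this approximate normal vector into precise ones, and random sketches reduce the general problem to codimension $O(\log(1/\alpha))$.

\subsection{Related Work}

\paragraph{Subspace Recovery.}
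Hardt and Moitra \cite{HM13} recover the subspace under a general position assumption when $\alpha>k/d$. The main theorem of \cite{RY20b} gives error $O(\eps/(\eta^2\alpha^5)+k\eta/\alpha^5)$. Bakshi and Kothari \cite{BK21} removed the dependence on $k$, for an adversary who only adds points. Ivkov and Kothari \cite{IK22} obtained exact recovery as a consequence of list decodable covariance estimation, and suggested that their list size could be reduced to $O(1/\alpha)$. A spectral algorithm with $\poly(1/\alpha)$ relative Frobenius error for covariances appears in \cite{DKLPP23}. For mixtures of centered Gaussians with few outliers, the exponent can be made independent of the number of components \cite{ABBKS24}.

\paragraph{List Decodable Learning and the Sum of Squares.}
Section~\ref{sec:sos} follows the scheme of norm minimization and conditioning from \cite{KKK19,RY20a,RY20b}. Replacing anticoncentration by moments of quadratic forms is an idea of \cite{BK21}, and trading higher moments for error $\alpha^{-O(1/q)}$ is familiar from mean estimation \cite{KS17,DKS18}. The loss caused by having one variable per sample, which we avoid by bounding the degree in those variables, was studied in \cite{ST21}. Section~\ref{sec:exact} borrows filtering from \cite{DKKLMS16} and random contraction from tensor decomposition \cite{BKS15}. Random walks guided by Fourier moments were used for mixtures of hyperplanes in \cite{CLS20}, and refinement is alternated with pruning in \cite{IK22}.

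\paragraph{Lower Bounds.}
Our hard instance is of the moment matching type introduced in \cite{DKS17}, which also uses Gaussian quadrature. That method was extended to singular distributions, including those with a heavy hyperplane, in \cite{DKRS23}. The closest quantitative result we know is the exponent $\Omega(\alpha^{-1/2})$ for list decodable regression \cite{DKPPS21}. For subspaces of constant \emph{dimension}, moment matching can wrongly predict hardness \cite{JV26}. Our instances have constant \emph{codimension}.

\section{List Decoding via SoS}\label{sec:sos}

Until Section~\ref{sec:lower} we assume that $1/\alpha$ is an integer. Replacing $\alpha$ by $1/\lceil1/\alpha\rceil$ changes $t(m,\alpha)$ by at most a constant factor. Put $r=\lceil\log(1/\alpha)\rceil$. For a matrix, $\norm{\cdot}$ is the operator norm. For a function, $\norm{\cdot}_s$ is the $L^s$ norm under the standard Gaussian. We count operations on real numbers, and treat eigendecompositions and semidefinite programs as solved exactly in polynomial time.

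\subsection{Regular Samples}

The randomness of the sample is used only through the following condition.

\begin{definition}
The points $g_1,\dots,g_N$ are \emph{$D$-regular} if
\begin{enumerate}
\item[(R1)] $\frac1N\sum_ip(g_i)^2\le2\norm p_2^2$ for every polynomial $p$ of degree at most $D$;
\item[(R2)] for every matrix $B$ and every $s\ge0$, the fraction of indices with $\norm{Bg_i}\le s$ is within $\alpha^3/16$ of $\Prob_{g\sim N(0,I)}[\norm{Bg}\le s]$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:regular}
For $D\ge1$ and $N\ge(d/\alpha)^{CD}$, a Gaussian sample is $D$-regular with probability at least $0.99$. A regular sample satisfies the following for every matrix $B$.
\begin{enumerate}
\item[(a)] If $\norm{Bg_i}\le s$ for at least $\alpha^3N/4$ indices, then $\norm B_F\le16s/\alpha^3$. If also $\norm B\le1$, then $\norm B_F\le s+O(\sqrt r)$.
\item[(b)] If $\norm B\le1$, then $\norm{Bg_i}\le\norm B_F+O(\sqrt r)$ for all but $\alpha^2N/12$ indices.
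\end{enumerate}
\end{lemma}

Call $y_1,\dots,y_N$ an \emph{$(F,\eps)$-instance} if $y_i=Fg_i+\gamma_i$ for $i\in\cS$, where $|\cS|\ge\alpha N$ and $\sum_{\cS}\norm{\gamma_i}^2\le\eps N$. The input is a $(P,\eps)$-instance. A linear map $A$ turns an $(F,\eps)$-instance into an $(AF,\norm A^2\eps)$-instance.

\subsection{Pruning and Filtering}

The first tool shortens any list to length $1/\alpha$. The second is the standard filter.

\begin{lemma}[Pruning]\label{lem:prune}
We are given an $(F,\eps)$-instance over a $1$-regular sample, numbers $h,\theta>0$, and a list of matrices $B$ with $\norm B^2\eps\le\theta^2$, one of which has $\norm{BF}_F\le h$. In polynomial time we can select at most $1/\alpha$ of them, one of which has
\begin{enumerate}
\item[(i)] $\norm{BF}_F=O(\alpha^{-9/2}(h+\theta))$.
\end{enumerate}
If $\norm{BF}\le1$ for the whole list, we can instead guarantee
\begin{enumerate}
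\item[(ii)] $\norm{BF}_F\le h+O(\sqrt r+\theta\alpha^{-3/2})$.
\end{enumerate}
\end{lemma}

\begin{lemma}[Filtering]\label{lem:filter}
Let $\mathcal F$ be a family of nonnegative functions on $[N]$, and suppose that an unknown set $\cS'$ satisfies $\sum_{i\in\cS'}f(i)\le N$ for all $f\in\mathcal F$. With at most $N+1$ maximizations of a weighted sum over $\mathcal F$, we can find $w\in[0,1]^N$ such that
\[
\sum_{i\in\cS'}w_i\ge|\cS'|-\alpha N/4,\qquad\sum_iw_if(i)\le4N/\alpha\quad\text{for all }f\in\mathcal F .
\]
\end{lemma}

These three lemmas are proved in Appendix~\ref{app:proofs}.

\subsection{A Coarse Estimate}

\begin{theorem}\label{thm:coarse}
Let $q\ge1$ be an integer and let the sample be $2q$-regular. In time $(Nd^q)^{O(1)}$ we can find at most $1/\alpha$ rank $k$ projections with error $O(q\alpha^{-2/q}+\eps/\alpha^3)$.
\end{theorem}

\begin{proof}
Put $\sigma^2=2\eps/\alpha$ and $N_0=\lceil\alpha N/2\rceil$. By Markov's inequality there is a set $\cS_0$ of $N_0$ inliers with $\norm{\gamma_i}\le\sigma$.

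The indeterminates are $w_1,\dots,w_N$ and a symmetric $d\times d$ matrix $Q$. Consider linear functionals $\pE$ on the polynomials of degree at most $4$ in $w$ and at most $Cq$ in $Q$. We require that $\pE1=1$, that $\pE$ be nonnegative on squares, that it vanish on multiples of
\[
w_i^2-w_i,\qquad\textstyle\sum_iw_i-N_0,\qquad Q^2-Q,\qquad\Tr Q-(d-k),
\]
and that $\pE[w_iw_j\norm{Qx_i}^{4q}]\le\sigma^{4q}\pE[w_iw_j]$ for all $i,j$. Among these functionals, choose one minimizing $\norm{\pE w}^2$. This is a semidefinite program of size $(Nd^q)^{O(1)}$.

Evaluation at $w=\mathbf1_{\cS_0}$, $Q=I-P$ is feasible. First order optimality therefore gives $\ip{\pE w,\mathbf1_{\cS_0}}\ge\norm{\pE w}^2\ge N_0^2/N$. Thus $a=\frac1N\sum_{i\in\cS_0}w_i$ satisfies $\alpha^2/4\le\pE a\le1$.

Write $f\sos f'$ if $f'-f$ is a sum of squares modulo $Q^2-Q$, in degree $O(q)$. Let $X=\norm{QP}_F^2$ and $Z(g)=X-\norm{QPg}^2$. For $i\in\cS_0$ we have $\norm{QPg_i}^2\sos2\norm{Qx_i}^2+2\sigma^2$. By Fact~\ref{fact:sos},
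\[
X^{2q}\sos4^qZ(g_i)^{2q}+64^q\big(\norm{Qx_i}^{4q}+\sigma^{4q}\big).
\]
Multiply by $w_iw_j/N^2$, sum over $i,j\in\cS_0$ and apply $\pE$. Both $w_iw_j$ and $(1-w_i)w_j$ are squares modulo the constraints, so
\[
\pE[a^2X^{2q}]\le4^q\,\pE\Big[a\cdot\frac1N\sum_{i=1}^NZ(g_i)^{2q}\Big]+2\cdot64^q\sigma^{4q}.
\]
Condition (R1) says that a certain quadratic form in the coefficients of $p$ is positive semidefinite. Substituting $p=Z^q$ gives $\frac1N\sum_iZ(g_i)^{2q}\sos2\,\E Z(g)^{2q}$. By Lemma~\ref{lem:moment}, $\E Z(g)^{2q}\sos(72q)^q(q^q+X^q)$. Hence, for $A=(C(q+\sigma^2))^q$,
\[
\big(\pE[aX^q]\big)^2\le\pE[a^2X^{2q}]\le A\,\pE[aX^q]+A^2,
\]
and so $\pE[aX^q]\le2A$. By Fact~\ref{fact:sos}, $X^q\ge_{\mathrm{sos}}qx^{q-1}X-(q-1)x^q$ for every real $x\ge0$. Take $x=\pE[aX]/\pE a$, multiply by $a$ and apply $\pE$. This gives
\[
x\le(2A/\pE a)^{1/q}=O\big((q+\sigma^2)\alpha^{-2/q}\big).
\]

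For each $i$ with $\pE w_i>0$, let $\bar\Pi_i=I-\pE[w_iQ]/\pE w_i$. Then $0\preceq\bar\Pi_i\preceq I$, $\Tr\bar\Pi_i=k$, and $k-\ip{P,\bar\Pi_i}=\pE[w_iX]/\pE w_i$. The last quantity is at most $x$ for some $i\in\cS_0$, and then $\norm{P-\bar\Pi_i}_F^2\le2x$. The projection $\Pi_i$ onto the top $k$ eigenvectors of $\bar\Pi_i$ is a nearest rank $k$ projection to $\bar\Pi_i$, so $\norm{P-\Pi_i}_F^2\le8x$.

Finally, apply Lemma~\ref{lem:prune}(ii) to the matrices $I-\Pi_i$ with $\theta=\sqrt\eps$. Since $\norm{P-\Pi_i}_F^2=2\norm{(I-\Pi_i)P}_F^2$ and $r=O(q\alpha^{-2/q})$, the theorem follows.
\end{proof}

\section{Subspace Recovery to High Accuracy}\label{sec:exact}

Theorem~\ref{thm:coarse} will settle the case $m>C_0r$, for a universal constant $C_0$. In this section we assume $m\le C_0r$ and put $t_0=m\alpha^{-2/m}$. Then $\max(m,r)\le t_0=O(\alpha^{-2})$. We prove more than Theorem~\ref{thm:main} requires, by finding a slightly larger subspace that nearly \emph{contains} $U$.

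\begin{theorem}\label{thm:fine}
Let $k+m-1\le d$ and $N\ge(d/\alpha)^{Ct_0}$. In time $N^{O(1)}2^{O(r^4t_0)}\polylog(2+1/\eps)$ we can find at most $1/\alpha$ projections of rank $k+m-1$ such that, with probability at least $0.9$, one of them satisfies $\norm{(I-\Pi)P}_F^2\le\eps\alpha^{-O(1)}$.
\end{theorem}

For an integer $K\ge2$, call a covariance $\Sigma$ \emph{$K$-flat} if $\norm\Sigma\le K$ and $\norm{\Sigma-I}_F^2\le Kr$. The parameters $K$ and $\delta$ below will be universal constants, and implied constants may depend on them. The Hermite polynomials $h_j$ and tensors $H_j$ are recalled in Appendix~\ref{app:gauss}.

\subsection{An Approximate Normal Vector}

\begin{proposition}\label{prop:normal}
Fix $K$ and $\delta\in(0,1/2)$. There are $c>0$ and $D=O(t_0)$ with the following property. Consider an $(F,\eps)$-instance in $\R^{d'}$ over a $D$-regular sample. Suppose that $\eps\le c\alpha/t_0$, that $\Sigma=FF^T$ is $K$-flat, and that $\dim\ker\Sigma\ge m$. Then an algorithm running in time $\poly(N,(2d')^D)$ outputs, with probability $e^{-O(r^2t_0)}$, a unit vector within distance $\delta$ of $\ker\Sigma$.
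\end{proposition}

Let $s=(\sqrt\pi/\delta)(32/\alpha)^{1/m}$ and $R=2s\sqrt m$, so that $1\le R^2=O(t_0)$. Choose $c$ so that $2\eps R^2/\alpha\le1$. The set $\cS'$ of inliers with $\norm{\gamma_i}\le1/R$ then has size at least $\alpha N/2$. Let $J$ be an even integer of size $C(R^2+r)$ for a large constant $C$, and let $D=J+r$.

The first step makes the whole dataset look no larger than a Gaussian to low degree polynomials.

\begin{lemma}\label{lem:dominate}
We can compute $w\in[0,1]^N$ with $\sum_{\cS'}w_i\ge\alpha N/4$ such that, for a constant $C_1=C_1(K)$ and every polynomial $p$ of degree at most $D$,
\begin{equation}\label{eq:dom}
\frac1N\sum_iw_ip(y_i)^2\le C_1^{\,r+\deg p}\,\norm p_2^2 .
\end{equation}
\end{lemma}

The proof is in Appendix~\ref{app:proofs}. Define $\varphi(\xi)=\frac1N\sum_iw_ie^{\ii\ip{\xi,y_i}}$. The next lemma is the source of the exponent $m\alpha^{-2/m}$.

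\begin{lemma}\label{lem:frequency}
There is $\xi\in\ker\Sigma$ with $1/\delta<\norm\xi\le R$ and $|\varphi(\xi)|>2e^{-\delta^2\norm\xi^2/4}$.
\end{lemma}

\begin{proof}
Identify an $m$ dimensional subspace of $\ker\Sigma$ with $\R^m$, and let $\xi$ be the difference of two independent uniform points of $[-s,s]^m$. Then $\norm\xi\le R$, and $\E e^{\ii\ip{\xi,y}}$ is real and nonnegative for every $y$. For $i\in\cS'$ we have $|\ip{\xi,y_i}|=|\ip{\xi,\gamma_i}|\le1$. Hence $\E\varphi(\xi)\ge(\alpha/4)\cos1>\alpha/8$. On the other hand, the density of $\xi$ is at most $(2s)^{-m}$, so
\[
\E\,2e^{-\delta^2\norm\xi^2/4}\le2(2s)^{-m}(4\pi/\delta^2)^{m/2}=\alpha/16 .
\]
Some $\xi$ therefore satisfies the last inequality of the lemma. As $|\varphi|\le1$, it has $\delta\norm\xi>1$.
\end{proof}

Fix this $\xi$. From any point that is not yet close to $\xi$, some moment tensor sees the direction towards $\xi$.

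\begin{lemma}\label{lem:tensor}
Suppose $\xi-\xi_0=\lambda v$, where $\norm v=1$ and $\delta\norm\xi<\lambda\le\norm\xi$. Let
\[
T_j=\frac1N\sum_iw_ie^{\ii\ip{\xi_0,y_i}}H_j(y_i).
\]
For some $1\le j<J$, the real or imaginary part $T$ of $T_j$ satisfies $|\ip{T,v^{\otimes j}}|\ge\Lambda^{-j}\norm T_F>0$, where $\Lambda=O(\sqrt r)$.
\end{lemma}

\begin{proof}
Let $G\sim N(0,1)$. For real $z$ we have $e^{\ii\lambda z+\lambda^2/2}=\E e^{\ii\lambda(z+\ii G)}$ and $\E(z+\ii G)^j=\sqrt{j!}\,h_j(z)$. Taylor's theorem gives
\begin{align*}
\Big|e^{\ii\lambda z+\lambda^2/2}-\sum_{j<J}\frac{(\ii\lambda)^j}{\sqrt{j!}}h_j(z)\Big|
&\le\frac{\lambda^J}{J!}\,\E\big[(z^2+G^2)^{J/2}e^{\lambda|G|}\big]\\
&\le\frac{\lambda^J}{J!}\,2^{J/2+1}e^{\lambda^2}\big(z^J+(2J)^{J/2}\big).
\end{align*}
Put $z=\ip{v,y_i}$ and average with the weights $w_ie^{\ii\ip{\xi_0,y_i}}$. Since $J\ge r$, \eqref{eq:dom} gives $\frac1N\sum_iw_i\ip{v,y_i}^J\le O(J)^{J/2}$. The averaged remainder is thus at most $e^{R^2}O(R^2/J)^{J/2}$, which is at most $1/2$ by the choice of $J$. Writing $a_j=\ip{T_j,v^{\otimes j}}$, we obtain
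\[
2e^{\lambda^2/4}<|\varphi(\xi)|e^{\lambda^2/2}\le\frac12+\sum_{j<J}\frac{\lambda^j|a_j|}{\sqrt{j!}} .
\]
Here $|a_0|\le1$, and by Cauchy--Schwarz
\[
\sum_{j\ge1}\frac{(\lambda/4)^j}{\sqrt{j!}}\le\Big(\sum_{j\ge1}5^{-j}\Big)^{1/2}e^{5\lambda^2/32}\le\frac12e^{\lambda^2/4}.
\]
So $|a_j|>4^{-j}$ for some $1\le j<J$. The real or imaginary part $T$ of $T_j$ then has $|\ip{T,v^{\otimes j}}|\ge6^{-j}$.

It remains to bound $\norm T_F$. Let $p=\ip{T/\norm T_F,H_j}$ and $\ell=\lceil r/j\rceil$, so that $\norm p_2=1$ and $r\le j\ell\le D$. By H\"older's inequality, \eqref{eq:dom} for $p^\ell$, and hypercontractivity,
\[
\norm T_F\le\frac1N\sum_iw_i|p(y_i)|\le C_1^{(r+j\ell)/2\ell}\norm p_{2\ell}\le C_1^{\,j}(2\ell-1)^{j/2}=O(r)^{j/2}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:contract}
There is a randomized polynomial time algorithm with the following property. Let $T$ be a tensor of order $j\ge1$ with $|\ip{T,v^{\otimes j}}|\ge\Lambda^{-j}\norm T_F>0$, where $\norm v=1$ and $\Lambda\ge1$. Given $T$, with probability $e^{-O(j\Lambda^2)}$ the algorithm outputs a unit vector $u$ with $\ip{u,v}\ge1/(32\Lambda)$.
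\end{lemma}

\begin{proof}
Write $T(x,\cdot)$ for the contraction of the first index with $x$. The algorithm \emph{stops} with probability $1/2$, and always if $j=1$. In that case it contracts all indices but the first with a standard Gaussian tensor and normalizes the resulting vector $u'$. Otherwise it recurses on $T'=T(g,\cdot)$ for a standard Gaussian vector $g$. Scale so that $\norm T_F=1$.

Suppose $\norm{T(v,\cdot)}_F\ge1/(4\Lambda)$, which always holds if $j=1$. On stopping, $\ip{u',v}\sim N(0,\norm{T(v,\cdot)}_F^2)$ and $\E\norm{u'}^2=1$. With probability at least $0.3-1/16$, we get both $\ip{u',v}\ge1/(8\Lambda)$ and $\norm{u'}\le4$, as required.

Now suppose $\norm{T(v,\cdot)}_F<1/(4\Lambda)$, and write $g=av+g_\perp$. The variable $\ip{T(g_\perp,\cdot),v^{\otimes(j-1)}}$ is symmetric, and $\E\norm{T(g_\perp,\cdot)}_F^2\le1$. So with probability at least $1/4$, that variable is zero or has the sign of $\ip{T,v^{\otimes j}}$, and also $\norm{T(g_\perp,\cdot)}_F\le2$. Independently, $a\in[4\Lambda,8\Lambda]$ with probability $e^{-O(\Lambda^2)}$. On these events $\norm{T'}_F\le4$ and $|\ip{T',v^{\otimes(j-1)}}|\ge4\Lambda^{-(j-1)}$. Thus $T'$ satisfies the hypothesis, and we conclude by induction.
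\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:normal}]
Let $\mu=1/(32\Lambda)$ and start from $\xi_0=0$. In one step, choose at random an order $1\le j<J$, the real or imaginary part of $T_j$, and a power of two $\eta\in[\mu/2,\mu R]$. Obtain $u$ from Lemma~\ref{lem:contract} and replace $\xi_0$ by $\xi_0+\eta u$.

Suppose $\lambda=\norm{\xi-\xi_0}$ lies in $(\delta\norm\xi,\norm\xi]$, and hence in $(1,R]$. With probability $e^{-O(rt_0)}$ we have $\ip{u,v}\ge\mu$ and $\mu\lambda/2\le\eta\le\mu\lambda$. The new squared distance is then at most
\[
\lambda^2-2\eta\mu\lambda+\eta^2\le(1-\mu^2/2)\lambda^2 .
\]
After $O(r)$ successful steps, $\norm{\xi-\xi_0}\le\delta\norm\xi$, so $\xi_0/\norm{\xi_0}$ is within $\delta$ of the line through $\xi$. We guess the number of steps at random and output this vector.
\end{proof}

\subsection{Small Codimension}

\begin{proposition}\label{prop:small}
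Fix $K$ and let $n\ge m$. Consider an $(F,\eps)$-instance in $\R^{k+n}$ over a $D$-regular sample, for a suitable $D=O(t_0)$. Suppose that $\Sigma=FF^T$ is $K$-flat and has rank at most $k$. In time $\poly(N,(k+n)^D)\,2^{O(r^4t_0)}\polylog(2+1/\eps)$ we can find at most $1/\alpha$ projections of rank $n-m+1$ such that, with probability at least $0.9$, one of them satisfies $\norm{QF}_F\le\sqrt\eps\,\alpha^{-O(1)}$.
\end{proposition}

\begin{proof}
Put $n_0=4Kr$. By flatness, $n\le Kr$ and $\Sigma$ has at most $n_0$ eigenvalues below $1/2$. Let $\delta^2=1/(50(K+2))$, and take $c$ from Proposition~\ref{prop:normal} with parameters $9K$ and $\delta$; we may assume $c\le1$. Put $\tau^2=\eps t_0/(c\alpha)$ and $\Sigma_\tau=\Sigma+\tau^2I$.

A \emph{state} is a matrix $B\succeq0$ of rank at most $n_0$. It is \emph{valid} if $B\preceq\Sigma_\tau^{-1}$. Its potential is $\Phi(B)=\log\det(I+B)$, which for valid states is at most $\Phi_{\max}=n_0\log(1+\tau^{-2})$.

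Given a state, let $A=(I+B)^{1/2}$, and let $E$ be the span of the eigenvectors of $A$ with eigenvalue at most $\delta/\tau$. The matrix $A\Sigma A$ has the same eigenvalues as $\Sigma+\Sigma^{1/2}B\Sigma^{1/2}$. For a valid state, therefore,
\begin{equation}\label{eq:flat}
\norm{A\Sigma A}\le K+1,\qquad\norm{A\Sigma A-I}_F\le\sqrt{Kr}+\sqrt{n_0}=\sqrt{9Kr}.
\end{equation}
Call the state \emph{terminal} if $\dim E<k+m$. Its \emph{output} is then the projection $Q$ onto the top $n-m+1$ eigenvectors of $A$. If a terminal state is valid, then $\norm{QF}\le(\tau/\delta)\norm{AF}=O(\tau)$, so $\norm{QF}_F=O(\tau\sqrt r)$. Call an output with this bound \emph{accurate}.

\emph{One step.} We show how to move from a valid nonterminal state to a valid state of potential larger by at least $1$, with probability $e^{-O(r^2t_0)}$.

Let $P_E$ project onto $E$. The points $P_EAy_i$ form an instance in $E$ with noise parameter at most $\eps/\tau^2=c\alpha/t_0$. By \eqref{eq:flat} its covariance is $9K$-flat. That covariance has rank at most $k$, so its kernel has dimension at least $m$. Suppose Proposition~\ref{prop:normal} returns a unit vector $v\in E$ within $\delta$ of the kernel. Then $f=Av$ satisfies
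\[
f^T\Sigma_\tau f\le\delta^2(K+1)+\delta^2=1/50 .
\]
Let $B'=B+50ff^T$, so that $\Phi(B')=\Phi(B)+\log51$. The matrix $\Sigma_\tau^{1/2}B'\Sigma_\tau^{1/2}$ is at most $I$ plus a rank one matrix of norm at most $1$. The matrix $B'^{1/2}\Sigma_\tau B'^{1/2}$ has the same eigenvalues. It is therefore at most $I+u_*u_*^T$, where $u_*\in\operatorname{range}B'$ is its top eigenvector.

Put $\eta=1/(2n_0+2)$. A random unit vector $u\in\operatorname{range}B'$ is within $\eta$ of $u_*$ with probability $e^{-O(r^2)}$. In that case $B'^{1/2}\Sigma_\tau B'^{1/2}\preceq(1+2\eta)(I+uu^T)$, and hence
\[
B''=(1+2\eta)^{-1}B'^{1/2}(I+uu^T)^{-1}B'^{1/2}\preceq\Sigma_\tau^{-1}.
\]
Since $(I+uu^T)^{-1}=I-\frac12uu^T$, this factor lowers $\Phi$ by at most $\log2$. The scalar factor lowers it by at most $2\eta(n_0+1)=1$. Finally, $B''$ has rank at most $n_0+1$, and $B''\preceq\Sigma_\tau^{-1}$ shows that its $(n_0+1)$st eigenvalue is at most $2$. Setting that eigenvalue to zero costs at most $\log3$ and gives a valid state. The net gain is at least $\log(51/6)-1>1$.

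\emph{Keeping the list short.} Consider a list of states with $\norm B\le\tau^{-2}$ that includes a valid one. A valid state has $\norm{B^{1/2}F}_F^2\le n_0$. Apply Lemma~\ref{lem:prune}(i) to the matrices $B^{1/2}$, with $h=\sqrt{n_0}$ and $\theta=1$. One of the selected states has $\norm{B^{1/2}F}_F^2\le\kappa$, for a known $\kappa=O(r\alpha^{-9})$. Dividing all selected states by $\kappa+1$ makes that one valid, and lowers each potential by at most $\Delta=n_0\log(\kappa+1)=O(r^2)$.

The algorithm works in phases $\ell=0,1,\dots,\lfloor\Phi_{\max}\rfloor$. It keeps a pool of outputs and a list of at most $1/\alpha$ states, initially $\{0\}$. The invariant at the start of phase $\ell$ is that the pool contains an accurate output, or the list contains a valid state with $\Phi\ge\ell$.

In phase $\ell$, make $e^{O(r^4t_0)}\log(2+\Phi_{\max})$ independent runs of $\lceil\Delta\rceil+1$ steps from each state in the list. A run that meets a terminal state adds its output to the pool and is abandoned. Among the final states of the other runs, keep those with $\norm B\le\tau^{-2}$ and $\Phi(B)\ge\ell+1+\Delta$, and shorten this list as above. The invariant is preserved except with probability $0.1/(1+\Phi_{\max})$.

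No valid state has potential above $\Phi_{\max}$, so at the end the pool contains an accurate output with probability at least $0.9$. Apply Lemma~\ref{lem:prune}(i) to the pool with $\theta=\sqrt\eps$, and note that $\tau^2=O(\eps/\alpha^3)$.
\end{proof}

\subsection{Arbitrary Codimension}

We now prove Theorem~\ref{thm:fine}. Assume that the sample is regular of a sufficient degree $O(t_0)$. Theorem~\ref{thm:coarse} with $q=r$ gives a list with error $O(r+\eps/\alpha^3)$. If $\eps$ exceeds a fixed power of $\alpha$, we enlarge each subspace in this list by $m-1$ dimensions and are done. So assume that $\eps\le\alpha^C$ for a large constant $C$. Then some $\Pi_0$ in the list has $\norm{\Pi_0-P}_F^2=O(r)$.

Draw once a uniformly random set $\mathcal I\subseteq[N]$ of size $N'=(d/\alpha)^{O(1)}$, and put $\cS'=\cS\cap\mathcal I$. By Lemma~\ref{lem:regular} and Markov's and Chebyshev's inequalities, the following hold with probability at least $0.97$: the points $(g_i)_{i\in\mathcal I}$ are $1$-regular, $|\cS'|\ge\alpha N'/2$, and $\sum_{\cS'}\norm{\gamma_i}^2\le100\eps N'$. We assume them from now on.

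\paragraph{Sketches.}
Identify the range of $\Pi_0$ with $\R^k$, and let $n\ge m$ be a large constant multiple of $r$. A \emph{sketch} is the map
\[
\Psi x=\big(\Pi_0x,\ n^{-1/2}G(I-\Pi_0)x\big)\in\R^{k+n},
\]
where $G$ is an $n\times d$ standard Gaussian matrix. It \emph{embeds} a subspace $E$ if $\frac12\norm x^2\le\norm{\Psi x}^2\le\frac32\norm x^2$ for all $x\in E$.

Fix $E\supseteq U$ with $\dim E\le k+m$. The matrix $\Gamma=P_E(I-\Pi_0)P_E$ has norm at most $1$ and trace $O(r)$. Moreover $P_E\Psi^T\Psi P_E=P_E+\Gamma_n-\Gamma$, where $\Gamma_n$ is the empirical covariance of $n$ samples from $N(0,\Gamma)$. By Fact~\ref{fact:cov}, $\Psi$ embeds $E$ except with probability $e^{-10r}$.

For $E=U$ we also have $\norm{\Psi P\Psi^T-I}_F^2=n+\norm{\Gamma_n-\Gamma}_F^2$, whose expectation is $O(r)$. Also $\E\norm{\Psi\gamma}^2=\norm\gamma^2$ for every $\gamma$. So for a universal $K$, a sketch is \emph{good} with probability at least $0.9$, meaning that it embeds $U$, that $\Psi P\Psi^T$ is $K$-flat, and that
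\[
\sum_{\cS}\norm{\Psi\gamma_i}^2\le100\eps N,\qquad\sum_{\cS'}\norm{\Psi\gamma_i}^2\le10^4\eps N' .
\]
Proposition~\ref{prop:small} applies to the image of the data under a good sketch. Let $\theta=\sqrt\eps\,\alpha^{-O(1)}$ be the bound it provides. We may assume that $2\cdot10^4\eps\le\theta^2\le1/16$.

\paragraph{One trial.}
Put $L=\lceil m\log(N')/r\rceil$.
\begin{enumerate}
\item Pick $\Pi_0$ at random from the coarse list, and draw independent sketches $\Psi_1,\dots,\Psi_L$.
\item For each $l$, run Proposition~\ref{prop:small} on $(\Psi_lx_i)_{i\in[N]}$ and pick $Q_l$ at random from its output.
\item Apply Lemma~\ref{lem:filter} on $\mathcal I$ to the functions $\ip{a,\Psi_lx_i}^2/7$ and $\norm{Q_l\Psi_lx_i}^2/(5\theta^2)$, for all $l$ and all unit vectors $a$. Let $w$ be the resulting weights.
\item Output the projection $\Pi$ onto the top $k+m-1$ eigenvectors of $\sum_{\mathcal I}w_ix_ix_i^T$.
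\end{enumerate}
For each $m$-element set $\cJ\subseteq\mathcal I$, let $E_{\cJ}=U+\operatorname{span}\{x_i:i\in\cJ\}$. The trial is \emph{successful} if $\Pi_0$ is as above, all sketches are good, every $E_{\cJ}$ is embedded by more than half of the sketches, and $\norm{Q_l\Psi_lP}_F\le\theta$ for all $l$.

Given $\Pi_0$, the condition on the spaces $E_{\cJ}$ fails with probability at most $N'^m2^Le^{-5rL}\le0.9^L/2$. Hence a trial is successful with probability at least
\[
\alpha\cdot\tfrac12\,0.9^L\cdot(0.9\alpha)^L=(d/\alpha)^{-O(m)} .
\]

\begin{lemma}\label{lem:lift}
A successful trial has $\norm{(I-\Pi)P}_F=O(m\theta/\alpha^4)$.
\end{lemma}

\begin{proof}
Let $P_l$ project onto $\Psi_lU$, and let $Q_l'=Q_l(I-P_l)$. Then $Q'_l\Psi_l$ vanishes on $U$. Since $\Psi_l$ embeds $U$, we have $\norm{Q_l-Q_l'}_F\le\sqrt2\,\theta$. For $i\in\mathcal I$ define
\[
e_i^2=\theta^2+\frac1L\sum_l\norm{Q_l'\Psi_lx_i}^2,\qquad z_i=(I-P)x_i/e_i .
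\]

We claim that if $(z_i)_{i\in\cJ}$ are $m$ linearly independent vectors, then one of them is within $4m$ of the span of the others. The average over $l$ of $\sum_{\cJ}\norm{Q_l'\Psi_lz_i}^2$ is at most $m$. So there is an $l$ for which this sum is at most $2m$ and $\Psi_l$ embeds $E_{\cJ}$. The spaces $\Psi_lE_{\cJ}$ and $\operatorname{range}Q_l$ have dimensions $k+m$ and $n-m+1$ inside $\R^{k+n}$. They therefore share a unit vector
\[
y=\Psi_l\Big(u+\sum_{\cJ}c_iz_i\Big),\qquad u\in U .
\]
As $z_i\perp U$, the embedding gives $\norm{\sum c_iz_i}\le\sqrt2$. Also
\[
\tfrac12\le1-\sqrt2\,\theta\le\norm{Q_l'y}=\Big\lVert\sum_{\cJ}c_iQ_l'\Psi_lz_i\Big\rVert\le\sqrt2\,m\max_i|c_i| .
\]
Dividing by the largest coefficient proves the claim.

Next, there is a subspace $Y$ of dimension at most $m-1$ within distance $4m$ of every $z_i$. This is clear if the $z_i$ span fewer than $m$ dimensions. Otherwise let $Y$ be spanned by $m-1$ of them of maximum volume, and adjoin any $z_i\notin Y$. The distance from one of these $m$ vectors to the span of the others is their volume divided by the volume of the others. It is thus smallest for $z_i$, and the claim applies. Consequently $x_i$ is within $4me_i$ of $U+Y$ for every $i\in\mathcal I$.

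By (R1) and the definition of a good sketch, every function in step 3 has sum at most $N'$ over $\cS'$. So Lemma~\ref{lem:filter} gives $\sum_{\cS'}w_i\ge\alpha N'/4$ and
\[
\sum_iw_i\norm{Q_l\Psi_lx_i}^2\le20\theta^2N'/\alpha,\qquad\sum_iw_i(\Psi_lx_i)(\Psi_lx_i)^T\preceq(28N'/\alpha)I .
\]
Together with $\norm{Q_l-Q_l'}_F^2\le2\theta^2$, these give $\sum_iw_ie_i^2=O(\theta^2N'/\alpha)$. The range of $\Pi$ fits the weighted points at least as well as $U+Y$ does. Hence
\[
\sum_{\cS'}w_i\norm{(I-\Pi)Pg_i}^2\le32m^2\sum_iw_ie_i^2+2\sum_{\cS'}\norm{\gamma_i}^2=O(m^2\theta^2N'/\alpha).
\]
By Markov's inequality, at least $\alpha N'/8$ indices have $\norm{(I-\Pi)Pg_i}=O(m\theta/\alpha)$. Now apply Lemma~\ref{lem:regular}(a) to the sample indexed by $\mathcal I$.
\end{proof}

To finish the proof of Theorem~\ref{thm:fine}, run $(d/\alpha)^{O(m)}\le N^{O(1)}$ trials, so that one is successful with probability at least $0.99$. Then apply Lemma~\ref{lem:prune}(i) to the matrices $I-\Pi$. The total failure probability is below $0.1$. \qed

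\section{Hardness of List Decodable Subspace Recovery}\label{sec:lower}

We hide an $m$ dimensional distribution that has an atom of mass $\alpha$ at the origin and matches many Gaussian moments. Write $t=t(m,\alpha)$.

\begin{lemma}\label{lem:match}
There are an integer $\ell\ge\max(2,t/5)$ and a compactly supported distribution $\mathcal A$ on $\R^m$ such that $\mathcal A(\{0\})\ge\alpha$ and $\mathcal A$ agrees with $N(0,I_m)$ on all polynomials of degree less than $\ell$.
\end{lemma}

\begin{proof}
Put $n=\lfloor t/10\rfloor$, $b=m/2$ and $\ell=4n+2$. Then $\ell\ge\max(2,t/5)$. Let $\mathcal A$ be rotation invariant, with $\norm y^2/2$ distributed according to the quadrature rule of Fact~\ref{fact:radau}. Under the Gaussian, $\norm y^2/2$ has the Gamma distribution of shape $b$. The spherical average of a polynomial of degree less than $\ell$ is a polynomial of degree at most $2n$ in $\norm y^2$, so the moments match.

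It remains to show that $\binom{n+b}n\le1/\alpha$, and we may assume $n\ge1$. For $0<x<1$ we have $\binom{n+b}n=\sum_{j\le n}\binom{j+b-1}j\le x^{-n}(1-x)^{-b}$. Taking $x=n/(n+b)$ gives
\[
\binom{n+b}n\le(1+b/n)^n(1+n/b)^b .
\]
If $m\le\log(1/\alpha)$, then $n/b\le\alpha^{-1/b}/5$ and $\alpha^{-1/b}\ge e^2$. The bound is at most $(e+en/b)^b\le(1/e+e/5)^b/\alpha\le1/\alpha$.

Otherwise put $u=\log(em/\log(1/\alpha))\ge1$. Since $t\ge10$, we have $n\le n_1:=\log(1/\alpha)/(9u)$. The bound is at most $(e(1+b/n_1))^{n_1}$. Its logarithm is at most $n_1(u+\log(5.5u))\le9un_1=\log(1/\alpha)$.
\end{proof}

Let $V$ be a uniformly random $d\times m$ matrix with orthonormal columns, and let $P=I-VV^T$. Let $\mathcal D_P$ be the law of $Vy+Pg$, where $y\sim\mathcal A$ and $g\sim N(0,I_d)$ are independent. The atom shows that $\mathcal D_P$ has the form required in Theorem~\ref{thm:lower}. For the rest of this section, implied constants depend on $m$ and $\alpha$.

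\begin{lemma}\label{lem:query}
For large $d$ and every measurable $f:\R^d\to[-1,1]$,
\[
\Prob_V\big[\E_{\mathcal D_P}f-\E_{N(0,I)}f>d^{-\ell/9}\big]<e^{-\sqrt d}.
\]
\end{lemma}

\begin{proof}
Suppose this event $\mathcal B$ has probability $\beta\ge e^{-\sqrt d}$, and let $\mathcal D$ be the average of $\mathcal D_P$ over $\mathcal B$. Put $a_j=\E_{\mathcal A}H_j$. Then $a_j=0$ for $1\le j<\ell$. By Cram\'er's inequality and compact support, $\norm{a_j}_F^2=O\big(\binom{j+m-1}{m-1}\big)$. Also $\E_{\mathcal D_P}H_j=V^{\otimes j}a_j$.

Let $V'$ be an independent copy of $V$, and put $\sigma=\norm{V^TV'}$ and $p=\lceil\sqrt d\rceil$. Summing over $j$ and using H\"older's inequality,
\begin{align*}
\chi^2:=\sum_{j\ge1}\norm{\E_{\mathcal D}H_j}_F^2
&\le\E\Big[\sum_{j\ge\ell}\norm{a_j}_F^2\sigma^j\ \Big|\ V,V'\in\mathcal B\Big]\\
&\le O(\beta^{-2/p})\,\big(\E\sigma^{2p\ell}\big)^{1/2p}\big(\E(1-\sigma^2)^{-2pm}\big)^{1/2p}.
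\end{align*}
The first factor is $O(1)$. Each entry $z$ of $V^TV'$ satisfies $\E z^{2s}\le(2s/d)^s$ for integers $s\ge1$. As $\sigma^2\le\norm{V^TV'}_F^2$, the second factor is at most $(2m^2p\ell/d)^{\ell/2}=O(d^{-\ell/4})$.

For the third factor, $1-\sigma^2\ge\det(V'^TPV')$. This determinant has Wilks' distribution: it is a product of independent $\mathrm{Beta}(\frac{d-m-i+1}2,\frac m2)$ variables, $1\le i\le m$ \cite[Section 8.4]{And03}. The moment of order $-s$ of $\mathrm{Beta}(a,b)$ is $\frac{\Gamma(a-s)\Gamma(a+b)}{\Gamma(a)\Gamma(a+b-s)}$, which is bounded when $b$ is fixed and $s=o(a)$. So the third factor is $O(1)$, and $\chi^2=O(d^{-\ell/4})$.

Let $h$ be the function in Gaussian $L^2$ with Hermite coefficients $\E_{\mathcal D}H_j$. The measures $\mathcal D$ and $h\cdot N(0,I)$ have the same moments and have finite exponential moments, so they coincide. Hence
\[
d^{-\ell/9}<\E_{\mathcal D}f-\E_{N(0,I)}f\le\norm{h-1}_2=O(d^{-\ell/8}),
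\]
a contradiction for large $d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
The oracle answers $\E_{N(0,I)}f$ whenever this is within the tolerance, and answers exactly otherwise. Fix the coins of the algorithm. When given Gaussian answers, it makes a fixed sequence of queries and outputs a fixed list. Apply Lemma~\ref{lem:query} to each query and its negative, noting that $d^{-\ell/9}\le d^{-t/45}$. With probability at least $0.98$, the oracle gives exactly these answers.

A fixed projection $\Pi=I-WW^T$ of rank $d-m$ has $\norm{P-\Pi}_F^2=2m-2\norm{W^TV}_F^2$. This is at most $2m-1$ with probability at most $2m^2e^{-d/(4m^2)}$. A union bound over the list completes the proof.
\end{proof}

\appendix

\section{Gaussian Toolkit}\label{app:gauss}

Let $h_j$ be the orthonormal Hermite polynomials for $N(0,1)$. Let $H_j(y)$ be the symmetric tensor with $\ip{H_j(y),v^{\otimes j}}=h_j(\ip{v,y})$ for unit vectors $v$. Every polynomial has an orthogonal expansion $p=\sum_jp_j$, where $p_j=\ip{A_j,H_j}$ for a symmetric tensor $A_j$ with $\norm{A_j}_F=\norm{p_j}_2$. Cram\'er's inequality states that $|h_j(z)|\le2e^{z^2/4}$.

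\begin{fact}[see \cite{OD14}]\label{fact:hermite}
For $g\sim N(0,I)$ and $0<\rho\le1$, we have $\E p_j(\rho y+\sqrt{1-\rho^2}g)=\rho^jp_j(y)$. The entries of $\nabla^ap_j$ are Hermite components of degree $j-a$, and $\E\norm{\nabla^ap_j(g)}_F^2=a!\binom ja\norm{p_j}_2^2$. For $s\ge2$, hypercontractivity gives $\norm p_s^2\le\sum_j(s-1)^j\norm{p_j}_2^2$.
\end{fact}

\begin{fact}[\cite{KL17}]\label{fact:cov}
Let $\Gamma_n$ be the empirical covariance of $n$ samples from $N(0,\Gamma)$, where $\norm\Gamma\le1$. If $u\ge1$ and $n\ge C(\Tr\Gamma+u)$, then $\norm{\Gamma_n-\Gamma}\le1/2$ with probability at least $1-e^{-u}$. Also, by direct calculation, $\E\norm{\Gamma_n-\Gamma}_F^2=((\Tr\Gamma)^2+\norm\Gamma_F^2)/n$.
\end{fact}

\begin{fact}[Gauss--Radau quadrature, see \cite{Gau04}]\label{fact:radau}
For $b>0$ and $n\ge0$, there is a probability measure on $n+1$ points of $[0,\infty)$ that agrees with the Gamma distribution of shape $b$ on all polynomials of degree at most $2n$. Its mass at $0$ is $1/\sum_{j\le n}L_j(0)^2=1/\binom{n+b}n$, where the $L_j$ are the orthonormal Laguerre polynomials for that distribution.
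\end{fact}

\section{Sum-of-Squares Toolkit}

\begin{fact}\label{fact:sos}
\begin{enumerate}
\item If $0\sos f\sos f'$ and $0\sos h\sos h'$, then $fh\sos f'h'$, with degrees adding.
\item $(f+h)^{2q}\sos4^q(f^{2q}+h^{2q})$.
\item If $0\sos f$ and a univariate polynomial $\pi$ is nonnegative on $[0,\infty)$, then $0\sos\pi(f)$.
\end{enumerate}
\end{fact}

The first item holds because sums of squares are closed under products. The second holds because nonnegative binary forms are sums of squares. For the third, write $\pi(x)=s_0(x)+xs_1(x)$ with $s_0,s_1$ sums of squares.

\begin{lemma}\label{lem:moment}
In the notation of Theorem~\ref{thm:coarse}, $\E Z(g)^{2q}\sos(72q)^q(q^q+X^q)$.
\end{lemma}

\begin{proof}
Work modulo $Q^2-Q$ and put $M=PQP$. Then $X=\Tr M$ and $Z(g)=\Tr M-g^TMg$. Let $W_1=QP$, $W_2=PQP$, $W_3=QPQP$, and so on, so that $\Tr M^j=\norm{W_j}_F^2$. The difference $\norm{W_j}_F^2-\norm{W_{j+1}}_F^2$ equals $\norm{(I-P)W_j}_F^2$ or $\norm{(I-Q)W_j}_F^2$. Hence $0\sos\Tr M^j\sos X$.

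The $j$th cumulant of $g^TMg$ is $2^{j-1}(j-1)!\Tr M^j$. Therefore
\[
\E Z(g)^{2q}=\sum_\pi\ \prod_{\text{cycles }\zeta\text{ of }\pi}2^{|\zeta|-1}\Tr M^{|\zeta|},
\]
where $\pi$ ranges over the permutations of $[2q]$ with no fixed point. Each has at most $q$ cycles. The sum of $q^{\#\text{cycles}}$ over all permutations of $[2q]$ is $q(q+1)\cdots(3q-1)$, so at most $(3q)^{2q}q^{-c}$ of them have $c$ cycles. By Fact~\ref{fact:sos},
\[
\E Z(g)^{2q}\sos36^q\sum_{c=1}^qq^{2q-c}X^c\sos q\,36^qq^q(q^q+X^q),
\]
and $q\le2^q$.
\end{proof}

\section{Omitted Proofs}\label{app:proofs}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $C'$ be the implied constant in the error bound of Theorem~\ref{thm:coarse}, and put $C_0=\max(25C'^2,3)$.

Suppose first that $u=m/r>C_0$, and take $q=\lceil4r/\log u\rceil$. Then $q=O(t)$, $q\le5r$ and $\alpha^{-2/q}\le\sqrt u$. Hence
\[
C'q\alpha^{-2/q}\le5C'm/\sqrt u\le m\le2(m-1).
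\]
Lemma~\ref{lem:regular} and Theorem~\ref{thm:coarse} give the result in time $N^{O(1)}$.

Now suppose that $m\le C_0r$, so that $t_0=O(t)$. If $k+m-1\ge d$, any rank $k$ projection has error at most $2(d-k)\le2(m-1)$. Otherwise apply Theorem~\ref{thm:fine}, and replace each $\Pi$ in its list by any rank $k$ projection $\Pi'\preceq\Pi$. Then
\[
\norm{P-\Pi'}_F^2=2\ip{P,I-\Pi}+2\ip{P,\Pi-\Pi'}\le2\norm{(I-\Pi)P}_F^2+2(m-1).\qquad\square
\]

\subsection{Proof of Lemma~\ref{lem:regular}}

There are at most $(d+1)^D$ orthonormal product Hermite polynomials of degree at most $D$, and each has fourth moment at most $9^D$. Their empirical Gram matrix thus differs from $I$ by at most $9^D(d+1)^{2D}/N$ in expected squared Frobenius norm. This gives (R1). The sets $\{g:\norm{Bg}\le s\}$ have VC dimension $O(d^2)$, so the expected largest deviation in (R2) is $O(d/\sqrt N)$.

Let $b_j$ be the singular values of $B$. For $s>0$,
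\[
\Prob[\norm{Bg}\le s]\le\sqrt e\;\E e^{-\norm{Bg}^2/2s^2}=\sqrt e\prod_j(1+b_j^2/s^2)^{-1/2}\le2s/\norm B_F .
\]
Under the hypothesis of (a), (R2) shows that the left side is at least $\alpha^3/8$. This proves the first bound. If $\norm B\le1$, Gaussian concentration gives $\Prob\big[\,|\norm{Bg}-\norm B_F|>1+u\big]\le2e^{-u^2/2}$. With $u=O(\sqrt r)$ and (R2), this proves the rest of (a), and (b). \qed

\subsection{Proof of Lemma~\ref{lem:prune}}

Let $B_*$ be a member of the list with $\norm{B_*F}_F\le h$. We choose $s$ so that $\norm{B_*y_i}\le s$ for all but $\alpha^2N/6$ inliers. In case (i), (R1) gives $\sum_{\cS}\norm{B_*y_i}^2\le(4h^2+2\theta^2)N$, so $s=5(h+\theta)/\alpha$ works. In case (ii), Lemma~\ref{lem:regular}(b) and Markov's inequality show that $s=h+O(\sqrt r)+4\theta/\alpha$ works.

Say that $B$ \emph{covers} $i$ if $\norm{By_i}\le s$. While some $B$ covers more than $\alpha N/(1+\alpha)$ indices not yet covered, select it. Fewer than $1/\alpha+1$ matrices are selected, hence at most $1/\alpha$. At the end, comparison with $B_*$ shows that the number of covered inliers is at least
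\[
\Big(\alpha-\frac{\alpha^2}6-\frac\alpha{1+\alpha}\Big)N\ge\frac{\alpha^2N}2 .
\]
So some selected $B$ covers at least $\alpha^3N/2$ inliers. At most $\alpha^3N/4$ inliers have $\norm{B\gamma_i}>2\theta\alpha^{-3/2}$. Thus $\norm{BFg_i}\le s+2\theta\alpha^{-3/2}$ for at least $\alpha^3N/4$ indices, and Lemma~\ref{lem:regular}(a) gives both conclusions. \qed

\subsection{Proof of Lemma~\ref{lem:filter}}

Start with all weights equal to $1$. While some $f$ has $\sum_iw_if(i)>4N/\alpha$, multiply each positive $w_i$ by $1-f(i)/\max_{j:w_j>0}f(j)$. Each round sets a new weight to zero. In each round, at most an $\alpha/4$ fraction of the removed weight comes from $\cS'$. The total weight removed is at most $N$. \qed

\subsection{Proof of Lemma~\ref{lem:dominate}}

We first bound $\E f(Fg)^2$ for a polynomial $f=\sum_jf_j$. Let $\rho^2=1/(2K)$, $\tilde f=\sum_j\rho^{-j}f_j$ and $\Delta=\rho^2(\Sigma-I)$. By Fact~\ref{fact:hermite} and Jensen's inequality, $\E f(Fg)^2\le\E_{N(0,I+\Delta)}\tilde f^2$. Flatness gives $\norm\Delta\le1/2$ and $\norm\Delta_F^2\le r$. The density of $N(0,I+\Delta)$ relative to $N(0,I)$ therefore has squared $L^2$ norm $\det(I-\Delta^2)^{-1/2}\le e^r$. By Cauchy--Schwarz and hypercontractivity,
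\begin{equation}\label{eq:change}
\E f(Fg)^2\le e^r\norm{\tilde f}_4^2\le e^r\sum_j(6K)^j\norm{f_j}_2^2 .
\end{equation}

Now let $\deg p\le D$. For $\norm\gamma\le1$, Taylor's formula and Cauchy--Schwarz give
\[
p(y+\gamma)^2\le e\sum_a\norm{\nabla^ap(y)}_F^2/a! .
\]
Apply (R1) and then \eqref{eq:change} to each entry of $\nabla^ap$. By Fact~\ref{fact:hermite},
\[
\frac1N\sum_{i\in\cS'}p(y_i)^2\le2e^{r+1}\sum_j\norm{p_j}_2^2\sum_a\binom ja(6K)^{j-a}\le2e^{r+1}\sum_j(7K)^j\norm{p_j}_2^2 .
\]
Use Lemma~\ref{lem:filter} with the functions $i\mapsto p(y_i)^2$, where $p$ ranges over the polynomials of degree at most $D$ for which the right side is at most $1$. Each maximization is an eigenvector computation. The resulting weights satisfy $\sum_{\cS'}w_i\ge\alpha N/4$ and
\[
\frac1N\sum_iw_ip(y_i)^2\le\frac8\alpha\,e^{r+1}(7K)^{\deg p}\norm p_2^2 ,
\]
which implies \eqref{eq:dom}. \qed

\end{document}
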